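# Unsplittable flows in outerplanar and Okamura–Seymour instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every feasible multicommodity flow instance on an outerplanar graph has an unsplittable routing that exceeds each capacity by at most $\frac32 d_{\max}$. The best previous bound was $2d_{\max}$. For arbitrary planar graphs with all terminals on one face we prove the bound $3d_{\max}$, which answers a question of Alemán-Espinosa and Kumar. We also show that no constant below $2$ is possible in this larger class. Both upper bounds come with polynomial-time algorithms.

## 1. Introduction

An *instance* consists of an undirected loopless graph $G$, possibly with parallel edges, capacities $c(e)\ge 0$, and a finite set $K$ of demands. Demand $i$ has terminals $s_i\ne t_i$ and value $d_i>0$. Let $d_{\max}=\max_i d_i$.

A *routing* chooses one $s_i$–$t_i$ path for each demand. The *load* of an edge is the total value of the demands whose paths use it. The *cut condition* says that the capacity of every cut is at least the total demand it separates.

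An *Okamura–Seymour instance* is one in which $G$ is a plane graph and all terminals lie on the outer face. For such instances the cut condition is equivalent to the existence of a feasible fractional flow [OS]. Every instance on an outerplanar graph is of this kind.

For a class of instances, we seek the least $\alpha$ such that the cut condition guarantees a routing with load at most $c(e)+\alpha d_{\max}$ on every edge $e$.

### Previous results

For cycles, Schrijver, Seymour and Winkler [SSW] proved $\alpha_{\rm cycle}\le 3/2$. This was improved to $19/14$ by Skutella [Sk], to $13/10$ by Däubel [Dä], and recently to $5/4$ by Unda [U].

For outerplanar graphs, Alemán-Espinosa and Kumar [AK] proved $\alpha\le 2\alpha_{\rm cycle}+1$. This gave $18/5$, and gives $7/2$ with Unda's bound. The best known bounds are $4/3\le\alpha\le2$, due to Alemán Espinosa and Schlomberg [AS].

Whether $\alpha$ is finite for Okamura–Seymour instances was asked in [AK] and is left open in [AS].

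### New results

**Theorem 1.** Every outerplanar instance satisfying the cut condition has a routing with load at most $c(e)+\frac32 d_{\max}$ on every edge $e$. If $G$ is 2-connected, we can also require that one prescribed edge of the outer face has load at most its capacity.

**Theorem 2.** Every Okamura–Seymour instance satisfying the cut condition has a routing with load less than $c(e)+3d_{\max}$ on every edge $e$.

For rational data, both routings can be found in polynomial time.

**Theorem 3.** For every $\delta\in(0,1)$ there is an Okamura–Seymour instance with unit demands that satisfies the cut condition and in which every routing has load at least $c(e)+2-\delta$ on some edge $e$.

| Class | Previously known | Now |
|---|---|---|
| Outerplanar | $4/3\le\alpha\le 2$ | $4/3\le\alpha\le 3/2$ |
| Okamura–Seymour | $\alpha\ge 4/3$, finiteness open | $2\le\alpha\le 3$ |

In particular, the two classes have different constants. Their exact values remain open.

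### Ideas taken from earlier work

The proof of Theorem 1 uses the uncrossing and greedy rounding of [SSW], and the idea from [AK] of attaching a cycle instance to a face. Strengthening the induction on a privileged edge comes from [AS]. Lending capacity across a 2-vertex cut appears in [CSW]. The new step is to take the lent capacity back *after* the recursive call, so that two rounding errors are not added together.

The proof of Theorem 2 was inspired by Hassin's use of dual distances [H] and by the Wagner–Weihe algorithm for edge-disjoint paths [WW].

## 2. Routings as labelings of the dual

Scale so that $d_{\max}=1$. We also call demands *items*, and we call $d(S)=\sum_{i\in S}d_i$ the *weight* of $S\subseteq K$. We identify subsets of $K$ with their indicator vectors and put $\|\varphi\|=\sum_i d_i|\varphi_i|$. Thus $\|S-S'\|=d(S\triangle S')$.

**Reduction to blocks.** We may treat the components of $G$ separately, so let $G$ be connected. For a block $B$, map each vertex $v$ to the unique vertex $\pi(v)$ of $B$ in the same component of $G-E(B)$. Give $B$ the demands $\pi(s_i)\pi(t_i)$ whose ends are distinct.

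These terminals lie on the outer face of $B$. The cut condition holds in $B$, because each cut lifts under $\pi$ to a cut of $G$ with the same capacity and demand. Routings of the blocks concatenate to a routing of $G$, and bridges are not overloaded. So we assume that $G$ is 2-connected, allowing two vertices joined by several parallel edges.

**The split dual.** Number the vertices of the outer cycle $1,\dots,n$, and name the terminals so that $s_i<t_i$. Let $e_j$ be the outer edge from $j$ to $j+1$ for $1\le j<n$, and let $e_0$ be the outer edge from $n$ to $1$.

Form $H$ from the planar dual of $G$ by splitting the node of the outer face into leaves $b_0,\dots,b_{n-1}$, with $b_j$ incident to the dual of $e_j$. The graph $H$ is connected and loopless. It is drawn in a disc and meets the boundary exactly in $b_0,\dots,b_{n-1}$, in this order. If all vertices of $G$ lie on the outer face, then $H$ is a tree.

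We identify the edges of $H$ with those of $G$, regard $c$ as a length, and write $\operatorname{dist}$ for distance in $H$. Put
$$A_j=\{i\in K: s_i\le j<t_i\}\qquad(0\le j<n).$$
For $j<k$, the edges of a $b_j$–$b_k$ path form a cut of $G$ that separates $\{j+1,\dots,k\}$ from the other outer vertices. The demands it separates are those in $A_j\triangle A_k$. Hence the cut condition gives
$$\|A_j-A_k\|\le \operatorname{dist}(b_j,b_k)\qquad\text{for all }j,k. \tag{1}$$

A *labeling* assigns a set $S_x\subseteq K$ to every node $x$ of $H$, with $S_{b_j}=A_j$ for all $j$.

**Lemma 4.** Every labeling yields a routing in which each edge $xy$ has load at most $\|S_x-S_y\|$.

*Proof.* Let $G_i$ be the subgraph of $G$ formed by the edges $xy$ with $i\in S_x\triangle S_y$. The edges at an inner vertex of $G$ form a closed walk in $H$, so that vertex has even degree in $G_i$. The edges at the outer vertex $j$ form a walk from $b_{j-1}$ to $b_j$, with indices modulo $n$. So $j$ has odd degree in $G_i$ exactly when $i\in A_{j-1}\triangle A_j$, that is, when $j\in\{s_i,t_i\}$. Therefore $G_i$ contains an $s_i$–$t_i$ path. Route $i$ on it. ∎

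## 3. Outerplanar graphs

### 3.1 A rounding lemma

**Lemma 5.** Let $u_k,v_k>0$ and $u_k+v_k\le1$ for $k=1,\dots,N$. Let $m\in\{0,\dots,N\}$ and $\tau\ge0$. One can choose $z_k\in\{u_k,-v_k\}$ so that the numbers
$$E_k=\sum_{l\le k}z_l-\sum_{l>k}z_l\quad(0\le k\le N),\qquad \sigma=-E_m$$
satisfy $\sigma\ge0$, $E_k\ge-\sigma$ for all $k$, and one of the following:

* **(a)** $\sigma+\tau\ge\frac12$, and $E_k\le 2-\sigma$ for all $k$;
* **(b)** $\sigma+\tau\le\frac32$, and $E_k\le\sigma$ for all $k$.

If $m=0$ and $\tau=0$, the choice also satisfies $|E_k|\le\frac32$ for all $k$.

*Proof.* Encode a choice by a walk $r_0,\dots,r_N$ with $r_m=0$ and $r_k-r_{k-1}=z_k$. Then
$$\sigma=r_0+r_N,\qquad E_k=2r_k-\sigma .$$
Build the walk outwards from $m$, in both directions. Each step has an increasing and a decreasing option, and the two differ by at most $1$. Take the increasing option if the new value is at most $1$, and the decreasing option otherwise. All values then lie in $[0,1]$. If $\sigma+\tau\ge\frac12$, then (a) holds.

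Suppose $\sigma+\tau<\frac12$. If no decreasing option was taken, then $0\le r_k\le\max(r_0,r_N)\le\sigma$ for all $k$, and (b) holds.

Otherwise, choose a side of $m$ that has a decreasing step, and change the outermost decreasing step on that side to its increasing option. The values from that step outwards rise by at most $1$. They now exceed $1$ and increase towards the end of the walk. All other values remain in $[0,1]$. So the new walk satisfies $0\le r_k\le\max(r_0,r_N)\le\sigma$. Since $\sigma$ has risen by at most $1$, (b) holds.

In every case all $r_k$ are nonnegative, so $\sigma\ge0$ and $E_k\ge-\sigma$.

Finally, let $m=\tau=0$. In case (a) we have $\frac12\le\sigma=r_N\le1$, and in case (b) we have $\sigma\le\frac32$. Both give $|E_k|\le\frac32$. ∎

### 3.2 Labeling a tree

Theorem 1 follows from (1), Lemma 4 and the next proposition.

**Proposition 6.** Let $T$ be a plane tree with at least one edge and with lengths $c\ge0$. Let the items have weights in $(0,1]$. Suppose that the leaves $b_0,\dots,b_{n-1}$, listed in cyclic order from an arbitrary leaf $b_0$, carry sets $A_0,\dots,A_{n-1}$ such that

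1. for each item, the leaves whose sets contain it are cyclically consecutive (possibly none or all);
2. $\|A_j-A_k\|\le\operatorname{dist}(b_j,b_k)$ for all $j,k$.

Then these sets extend to a labeling of $T$ with $\|S_x-S_y\|\le c(xy)+\frac32$ on every edge, and with $\|S_x-S_y\|\le c(xy)$ on the edge at $b_0$.

*Proof.* We use induction on the number of non-leaf nodes. If there is none, then $T$ is a single edge and condition 2 is the claim. Otherwise let $h$ be the neighbour of $b_0$, and put $\rho_j=\operatorname{dist}(h,b_j)$.

Taking the symmetric difference of all sets with $A_0$ preserves the hypotheses and the conclusion, so assume $A_0=\emptyset$. Discard the items that lie in no $A_j$. Then for each item $i$,
$$I_i=\{j:i\in A_j\}$$
is a nonempty interval of $\{1,\dots,n-1\}$.

A *branch* is a component of $T-h$ other than $\{b_0\}$. The indices of the leaves of $T$ in a branch $B$ form an interval $J_B$. Call $i$ *internal to $B$* if $I_i\subseteq J_B$ and $I_i$ contains neither end of $J_B$. We use the induction hypothesis in the following form.

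> **(R)** Let $B$ be a branch and $g$ the neighbour of $h$ in $B$. Let $\lambda\ge0$. Suppose that $X\subseteq K$ contains no item internal to $B$, and that $\|X-A_j\|\le\rho_j+\lambda$ for all $j\in J_B$. Then $B$ can be labeled so that its edges satisfy the bound $c+\frac32$ and
> $$\|X-S_g\|\le c(hg)+\lambda,\qquad S_g\subseteq X\cup\bigcup_{j\in J_B}A_j .$$

To prove (R), take the tree consisting of $B$ and the edge $hg$. Lengthen $hg$ by $\lambda$, and make $h$ the distinguished leaf, with set $X$. Condition 2 holds by assumption. Condition 1 holds because, for $i\in X$, the interval $I_i\cap J_B$ is empty or contains an end of $J_B$. Apply induction, and delete from all labels the items that occur at no leaf of this tree.

**Step 1: a fractional label for $h$.** Consider a cycle with edges $0,\dots,n-1$, where edge $j$ has capacity $\rho_j$. Regard item $i$ as a demand whose two routes are $I_i$ and its complement. On a cycle it suffices to check the cut condition for cuts with two edges, and there it reads $\|A_j-A_k\|\le\rho_j+\rho_k$. This holds by condition 2, so a feasible fractional flow exists by [OS].

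Let $\varphi_i\in[0,1]$ be the fraction of $i$ sent along the complement of $I_i$. Feasibility means
$$\|\varphi-A_j\|\le\rho_j\qquad\text{for all }j. \tag{2}$$
Choose $\varphi\in[0,1]^K$ minimizing $\sum_j\|\varphi-A_j\|$ subject to (2). This is a linear program. By shifting flow between items with the same interval, which changes no load, we may assume that each interval belongs to at most one fractional item. Minimality gives two further properties:

* **(U1)** If $I_i\cap I_{i'}=\emptyset$, then $\varphi_i=0$ or $\varphi_{i'}=0$.
* **(U2)** If $I_i\subsetneq I_{i'}$, then $\varphi_i=0$ or $\varphi_{i'}=1$.

Indeed, if (U1) fails, decrease $d_i\varphi_i$ and $d_{i'}\varphi_{i'}$ by the same small amount. If (U2) fails, decrease $d_i\varphi_i$ and increase $d_{i'}\varphi_{i'}$ by the same small amount. In both cases no load rises and some load falls.

Let $\psi$ be obtained from $\varphi$ by setting to zero the coordinates of all items internal to some branch. Put $\tau=\|\varphi-\psi\|$. We will round the fractional coordinates of $\psi$ to get a set $X$. Such a set contains no internal item.

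**Step 2: the effect of rounding.** Let $\psi$ have $N$ fractional items. Their intervals pairwise intersect, and none contains another. So they can be written as $[p_k,q_k]$ with
$$p_1<\dots<p_N\le q_1<\dots<q_N .$$
Start at any index $j^*$ and go once around the indices in increasing cyclic order. Say that an item *switches* when we enter or leave its interval. By the displayed inequalities, the $N$ items switch one after another and then switch again in the same order. Renumber them $1,\dots,N$ in this order.

Item $k$ contributes $d_k(1-\psi_k)$ to $\|\psi-A_j\|$ if $j\in I_k$, and $d_k\psi_k$ otherwise. Rounding $\psi_k$ changes these two quantities by opposite amounts. Let $-z_k$ be the change at $j^*$. The two roundings correspond to $z_k\in\{u_k,-v_k\}$, where $u_k,v_k>0$ and $u_k+v_k=d_k$. In the notation of Lemma 5, for $0\le k\le N$,
$$\|X-A_j\|-\|\psi-A_j\|=\begin{cases}E_k&\text{if $j$ is reached after $k$ switches,}\\ -E_k&\text{if $j$ is reached after $N+k$ switches.}\end{cases} \tag{3}$$

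**Step 3: the case $\tau=0$.** Here $\psi=\varphi$. Take $j^*=0$ and apply Lemma 5 with $m=0$. By (2) and (3), we have $\|X-A_0\|\le\rho_0$, and $\|X-A_j\|\le\rho_j+\frac32$ for all $j$. Set $S_h=X$ and apply (R) with $\lambda=\frac32$ to every branch. This gives the required labeling.

**Step 4: the case $\tau>0$.** By (U1), all internal items with $\varphi_i>0$ are internal to the same branch $B$. Write $J=J_B$. By (2),
$$\|\psi-A_j\|\le\rho_j-\tau\quad(j\notin J),\qquad \|\psi-A_j\|\le\rho_j+\tau\quad(j\in J). \tag{4}$$

Fix an item $i$ internal to $B$ with $\varphi_i>0$, and let $k$ be a fractional item of $\psi$. By (U1), $I_k$ meets $I_i$. Since $k$ is not internal, $I_k$ contains an end of $J$. By (U2), it does not contain both ends.

Take $j^*=\max J$. By the previous paragraph, each fractional item has switched exactly once when we reach $\min J$. So the first line of (3) applies outside $J$, and the second applies in $J$. Let $m$ be the number of switches made on reaching index $0$. Choose $X$ by Lemma 5 and put $\lambda=\sigma+\tau$. From (3) and (4) we get
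$$\|X-A_0\|\le\rho_0-\lambda,\qquad \|X-A_j\|\le\rho_j+\lambda\quad(j\in J), \tag{5}$$
and, for $j\notin J$,
$$\|X-A_j\|\le\begin{cases}\rho_j+2-\lambda&\text{in case (a),}\\ \rho_j+\frac32&\text{in case (b).}\end{cases} \tag{6}$$

By (5), we can apply (R) to $B$, $X$ and $\lambda$. This labels $B$, with $\|X-S_g\|\le c(hg)+\lambda$. Only now do we choose $S_h$.

* In case (b), set $S_h=X$. Since $\lambda\le\frac32$, the edge $hg$ satisfies the required bound.
* In case (a), we have $\lambda\ge\frac12$. Starting from $X$, flip the items of $X\triangle S_g$ one at a time. Stop when none is left, or when the next flip would take the total flipped weight above $\lambda-\frac12$. Let $S_h$ be the result. Either $S_h=S_g$, or the flipped weight exceeds $\lambda-\frac32$. Both give $\|S_h-S_g\|\le c(hg)+\frac32$. Also $\|S_h-X\|\le\lambda-\frac12$.

In both cases (5) and (6) imply
$$\|S_h-A_0\|\le\rho_0,\qquad \|S_h-A_j\|\le\rho_j+\tfrac32\quad(j\notin J).$$
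Moreover, $S_h\subseteq X\cup S_g$ contains no item internal to a branch other than $B$. Apply (R) with $S_h$ and $\lambda=\frac32$ to every other branch. This completes the labeling. ∎

**Running time.** The algorithm solves one linear program for each non-leaf node. To control the size of the numbers, fix a common denominator of the input data and $\frac12$. In (R), round $\lambda$ down to a number with this denominator. The hypothesis of (R) still holds, since its other terms have that denominator. So the algorithm runs in polynomial time, and Theorem 1 is proved.

## 4. Okamura–Seymour instances

We label $H$ in a single traversal of a spanning forest. Each new label is obtained from a neighbouring label by deleting items in increasing order of $t_i$, while keeping the items reserved for edges whose other end has not yet been reached.

### 4.1 The forest and its tour

Let $\operatorname{dist}^+$ be the distance in $H$ for the lengths $c(e)+1$. Define
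$$W(x)=\max_k\big(d(A_k)-\operatorname{dist}^+(x,b_k)\big).$$
This may be negative. By (1), $W(b_j)=d(A_j)$. For every edge $xy$ we have $|W(x)-W(y)|\le c(xy)+1$.

Every node $x\notin\{b_0,\dots,b_{n-1}\}$ has an edge $px$ with
$$W(p)=W(x)+c(px)+1.$$
Choose one such edge, and call $p$ the *parent* of $x$. Since $W$ increases strictly from child to parent, the chosen edges form a spanning forest $F$ with roots $b_0,\dots,b_{n-1}$. Call the other edges of $H$ *chords*.

Cut the disc containing $H$ along $F$. Each tree meets the boundary only at its root, so the result is again a disc, and the chords cross it without crossing each other. Walk once around its boundary, starting just before $b_0$. This *tour* performs a depth-first traversal of the trees rooted at $b_0,\dots,b_{n-1}$, in this order.

A node is *active* from the time the tour enters it until its subtree is finished. The active nodes are the current node and its ancestors.

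The tour meets every chord twice. The chord *opens* at the first meeting, at its *tail*, and *closes* at the second, at its *head*. Since chords do not cross, these events are nested like parentheses. Thus a chord that closes is always the *innermost* open chord, meaning the most recently opened one.

### 4.2 The algorithm

For $S,L\subseteq K$ and a real number $\theta$, define $\operatorname{Trim}(S,L,\theta)$ as follows. Start with $S$. While the current set has weight greater than $\theta$ and has an item outside $L$, delete such an item with smallest $t_i$. The result $S'$ has these properties:

* **(T1)** $S\cap L\subseteq S'\subseteq S$.
* **(T2)** $d(S')\le\theta$ or $S'\subseteq L$.
* **(T3)** If $d(S)>\theta-1$, then $d(S')>\theta-1$.

During the tour we give a label $S_x$ to each node and an auxiliary label $V_e$ to each chord. Once $S_x$ is defined, put
$$w(x)=\min\{d(S_x),W(x)\}.$$
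At any time, $L$ denotes the label of the innermost open chord, or $\emptyset$ if no chord is open. The following rules use the value of $L$ just before the event.

1. On entering a root $b_j$, set $S_{b_j}=A_j$.
2. On entering a node $x$ with parent $p$, set $S_x=\operatorname{Trim}(S_p,L,W(x))$.
3. On opening a chord $e$ with tail $x$ and head $y$, set $V_e=\operatorname{Trim}(S_x,L,\theta_e)$, where
$$\theta_e=\tfrac12\big(w(x)+W(y)-1-c(e)\big).$$

These rules always define a labeling, and they run in polynomial time. In particular, the analysis may refer to $w(y)$ before the tour reaches $y$.

By (T3) and induction down the forest,
$$W(x)-1<w(x)\le W(x)\qquad\text{for every node }x. \tag{7}$$
Consequently,
$$w(p)-w(x)>c(px)\qquad\text{if $p$ is the parent of $x$}. \tag{8}$$
Since $|W(x)-W(y)|\le c(e)+1$, we also have
$$\theta_e\le\min\{W(x),W(y)\}\qquad\text{for every chord }e=xy. \tag{9}$$

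### 4.3 The labels are nested

**Lemma 7.** When the tour enters $b_j$, we have $L\subseteq A_j$.

*Proof.* Fix $j$. Call an item *expired* if $t_i\le j$, and let $Q(S)$ be the weight of the expired items in $S$. For $S'=\operatorname{Trim}(S,L,\theta)$,
$$Q(S')\le Q(L),\qquad\text{or}\qquad d(S')\le\theta\ \text{ and }\ Q(S)-Q(S')=d(S)-d(S'). \tag{10}$$
Indeed, the first alternative holds if $S'\setminus L$ has no expired item. If it has one, then only expired items were deleted, and $d(S')\le\theta$ by (T2).

Using the original lengths $c$, define
$$U(x)=\max_{k\ge j}\big(d(A_k)-\operatorname{dist}(x,b_k)\big),\qquad q(x)=\tfrac12\big(w(x)-U(x)\big).$$
For every edge $xy$ we have $|U(x)-U(y)|\le c(xy)$, so
$$q(x)-q(y)\le\tfrac12\big(w(x)-w(y)+c(xy)\big). \tag{11}$$
By (8) and (11), $q$ increases from child to parent. For $k\ge j$ we have $q(b_k)\le0$, and hence $q\le0$ on the whole tree of $b_k$.

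At any time, let $\kappa$ be the maximum of $0$ and the values $q(y)$ over the heads $y$ of the open chords. We claim that throughout the tour
$$Q(L)\le\kappa,\qquad Q(S_x)\le\max\{q(x),\kappa\}\ \text{ for every active }x. \tag{12}$$
This holds initially, and finishing a node preserves it. We check the other events.

*Entering a root $b_a$.* Choose $k\ge j$ attaining $U(b_a)$. The set $A_k$ has no expired item, so by (1),
$$Q(A_a)\le d(A_a\setminus A_k)=\tfrac12\big(d(A_a)-d(A_k)+\|A_a-A_k\|\big)\le q(b_a).$$

*Entering a child or opening a chord.* Let $x$ be the current node and $e=xy$ the edge concerned. The new label $S'$ is $S_y$ or $V_e$, and it is trimmed from $S_x$. In both cases it suffices to show
$$Q(S')\le\max\{q(y),\kappa\},$$
with $\kappa$ taken before the event. This is immediate if $Q(S')\le Q(L)$ or $Q(S_x)\le\kappa$. Otherwise $Q(S_x)\le q(x)$, and the second alternative of (10) holds. By (11), it is then enough to prove
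$$d(S_x)-d(S')\ge\tfrac12\big(w(x)-w(y)+c(e)\big).$$
If $e$ is a forest edge, then $d(S')\le W(y)$, so $d(S')=w(y)$. The left side is at least $w(x)-w(y)$, which suffices by (8). If $e$ is a chord, the left side is at least
$$w(x)-\theta_e=\tfrac12\big(w(x)-(W(y)-1)+c(e)\big),$$
which suffices by (7).

*Closing a chord with head $y$.* Both $L$ and $\kappa$ return to the values they had just before this chord opened. So the first part of (12) holds. Every active node $x$ is $y$ or an ancestor of $y$, so $q(x)\ge q(y)$. Hence $\max\{q(x),\kappa\}$ does not change.

This proves (12). When the tour enters $b_j$, every open chord has its head in the tree of some $b_k$ with $k\ge j$. So $\kappa=0$, and every $i\in L$ has $t_i>j$. If $L\neq\emptyset$, then $L$ was obtained by repeated trimming from some $A_a$ with $a<j$. So every $i\in L$ also has $s_i\le j$. Thus $L\subseteq A_j$. ∎

By Lemma 7 and (T1), every event preserves the following property.

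> **Chain property.** List the labels of the open chords from outermost to innermost, followed by the labels of the active nodes from the current node up to the root. Each set in this list is contained in the next.

In particular, $V_e\subseteq S_x\cap S_y$ for every chord $e=xy$.

Call a node $x$ *heavy* if $d(S_x)>W(x)$. If $x$ is not heavy, then $d(S_x)=w(x)$.

**Lemma 8.** If $x$ is heavy, then every child of $x$ and every chord incident with $x$ has label $S_x$.

*Proof.* Roots are not heavy. So by (T2) and the chain property, $S_x=L$ when $x$ is entered. It suffices to show that, while $x$ is active, both $L$ and the label of the current node equal $S_x$. If $S_x=\emptyset$, this follows from the chain property.

Otherwise, among the chords open when $x$ is entered, let $f$ be the outermost one with $V_f=S_x$. Let $y$ be its head. The set $V_f$ strictly contains the set $L$ that was used to define it. By (T2) and (9),
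$$W(x)<d(S_x)=d(V_f)\le\theta_f\le W(y).$$
So $y$ is neither $x$ nor a descendant of $x$, and $f$ stays open while $x$ is active. During that time, $L$ and the label of the current node lie between $V_f$ and $S_x$ in the chain. Hence both equal $S_x$. ∎

### 4.4 Proof of Theorem 2

Consider a forest edge with parent $p$ and child $x$. If $p$ is heavy, then $S_p=S_x$. Otherwise, by (7),
$$\|S_p-S_x\|=d(S_p)-d(S_x)<W(p)-W(x)+1=c(px)+2 .$$

Now let $e$ be a chord with tail $x$ and head $y$. By (7) and (9), $d(S_x)>\theta_e-1$. So $d(V_e)>\theta_e-1$ by (T3). We claim that for each end $z\in\{x,y\}$,
$$d(S_z\setminus V_e)<w(z)-\theta_e+1 .$$
If $z$ is not heavy, this follows from $V_e\subseteq S_z$ and $d(S_z)=w(z)$. If $z$ is heavy, the left side is $0$ by Lemma 8, and the right side is positive by (7) and (9). Adding the two inequalities gives
$$\|S_x-S_y\|<w(x)+w(y)-2\theta_e+2=w(y)-W(y)+c(e)+3\le c(e)+3 .$$
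Lemma 4 now gives the routing. ∎

## 5. The lower bound

We construct the dual graph first. The idea is that a routing of unit demands colours the faces with two colours, and an edge between equal colours carries an even net flow. We force a tight cut to contain many such edges whose capacities are just above even integers.

### 5.1 Construction

Fix $\delta\in(0,1)$ and an integer $h>4/\delta$. Put $P_0=4$. For $k=0,\dots,h-1$, choose an integer $N_k$ and define $P_{k+1}$ so that
$$(N_k-1)\delta>2(P_k+2),\qquad P_{k+1}=P_k+N_k+3 .$$
Put $\ell_h=\delta$. For $k=h-1,\dots,0$, choose $\gamma_k,\ell_k\in\delta+2\mathbb Z$ with
$$\gamma_k\ge N_k\ell_{k+1},\qquad \ell_k\ge(N_k+1)\ell_{k+1}+2\gamma_k .$$
Let $M\ge\ell_0+\sum_k\gamma_k$ be an integer.

We build a plane graph $\Gamma$ whose nodes have coordinates $(\xi,\eta)$. The coordinates do not prescribe the drawing. They define the edge lengths
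$$c(e)=\max\{|\Delta\xi|,|\Delta\eta|\},$$
where $\Delta$ denotes the difference between the ends of $e$. A *$k$-cell* with *centre* $x$ will be a designated path $l,x,r$, where $l$ and $r$ have coordinates $x-(\ell_k/2,0)$ and $x+(\ell_k/2,0)$.

Start with a path $a_W,l,x_0,r,a_E$, drawn from left to right. Here $a_W=(-M,0)$, $a_E=(M,0)$, and $l,x_0,r$ is a $0$-cell centred at the origin. For $k=0,\dots,h-1$, expand every $k$-cell $l,x,r$ as follows, writing $N=N_k$.

1. Just above the cell, draw a new path $l,y_0,\dots,y_{N+1},r$, called its *row*, where
$$y_i=x+\Big(\big(i-\tfrac{N+1}2\big)\ell_{k+1},\ \gamma_k\Big).$$
2. Join $x$ to $y_1,\dots,y_N$, called its *children*. These edges have length $\gamma_k$.
3. For $0\le i\le N$, draw a path $y_i,z_i,y_{i+1}$ just above the edge $y_iy_{i+1}$, where $z_i=(y_i+y_{i+1})/2$. The paths $z_{i-1},y_i,z_i$ for $1\le i\le N$ are the new $(k+1)$-cells.

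At every stage the unexpanded cells are edge-disjoint subpaths of the upper boundary of the drawing. So the drawing stays planar.

Finally, add $a_N=(0,M)$ above the drawing, joined to the centres of all $h$-cells. Add $a_S=(0,-M)$ below, joined to $x_0$. Add the outer cycle $a_Wa_Na_Ea_S$. This completes $\Gamma$.

Let $G$ be the planar dual of $\Gamma$ with the vertex of the outer face deleted. Its edges correspond to the inner edges of $\Gamma$, and we give them capacities $c$. The terminals are the inner faces of $\Gamma$ at its four outer edges. They are the neighbours of the deleted vertex, so they lie on one face of $G$.

There are $M$ unit demands between the faces at $a_Sa_E$ and $a_Wa_N$, and $M$ unit demands between the faces at $a_Sa_W$ and $a_Ea_N$. If a simple graph is wanted, subdivide the edges of $G$.

### 5.2 Proof of Theorem 3

We use the standard fact that the circulations in the dual of a connected plane graph are exactly the edge differences of functions on its nodes. Integer circulations come from integer functions.

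**Feasibility.** Put $X=(\eta+\xi+M)/2$ and $Y=(\eta-\xi+M)/2$. At the corners $a_S,a_E,a_N,a_W$, the pair $(X,Y)$ equals $(0,0),(M,0),(M,M),(0,M)$ respectively. So the differences of $X$ give a flow of value $M$ in $G$ between the first pair of terminals. The differences of $Y$ do the same for the second pair. The total load on an edge is $|\Delta X|+|\Delta Y|=c(e)$. Hence the cut condition holds.

**Parity.** Suppose that some routing has load less than $c(e)+2-\delta$ on every edge. Orient the paths of each terminal pair consistently, add them up, and close the resulting flow through the deleted vertex. This gives two integer circulations. With suitable orientations and additive constants, they come from integer functions $\bar X,\bar Y$ that agree with $X,Y$ at the four corners. For an inner edge $e$ of $\Gamma$, the number
$$f(e)=|\Delta\bar X|+|\Delta\bar Y|$$
is at most the load of $e$.

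Colour each node by the parity of $\bar X+\bar Y$. Call an inner edge *thin* if its ends have the same colour and $c(e)\in\delta+2\mathbb Z$. For a thin edge, $f(e)$ is even and less than the even integer $c(e)+2-\delta$. So $f(e)\le c(e)-\delta$.

Call a path of inner edges *tight* if it joins opposite corners and has length $2M$. Along such a path, $f$ sums to at least $2M$. So a tight path with $a$ thin edges and $b$ other edges satisfies $2M\le 2M-a\delta+2b$, that is,
$$a\delta\le 2b. \tag{13}$$

**For $k<h$, the centre of every $k$-cell has children of both colours.** We first show by induction that every $k$-cell lies on an $a_W$–$a_E$ path with $P_k$ edges, along each of which $\xi$ increases by exactly the length of the edge. Such a path is tight.

For $k=0$, take the initial path. Given such a path through a $k$-cell, replace the cell by its row. The first and last edges of the row have the required property, because $\ell_k/2-(N_k+1)\ell_{k+1}/2\ge\gamma_k$. The other edges of the row have $\Delta\eta=0$. We obtain a tight path with $P_k+N_k+1$ edges. Detouring through $z_{i-1}$ and $z_i$ adds two edges and gives the required path for the cell centred at $y_i$.

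If $y_1,\dots,y_{N_k}$ all had the same colour, the tight path through the row would have at least $N_k-1$ thin edges and at most $P_k+2$ others. This contradicts (13) and the choice of $N_k$.

**Conclusion.** We can therefore choose centres $x_0,x_1,\dots,x_h$ of one colour, each a child of the one before. Along every edge of the path $a_S,x_0,\dots,x_h,a_N$, the coordinate $\eta$ increases by exactly the length of the edge. For the last edge this uses $|\xi(x_h)|\le\ell_0/2\le M-\sum_k\gamma_k$. So the path is tight. It has at least $h$ thin edges and at most two others, so (13) gives $h\delta\le4$. This contradicts the choice of $h$. ∎

**Remark.** Theorem 3 is tight when all demands are equal. Scale them to $1$ and round the capacities up to integers. Then add $1$ on a suitable subset of the edges of a spanning forest, so that capacity plus demand is even at every vertex. Under this parity condition and the cut condition, [OS] gives an integral flow. It is a routing with load less than $c(e)+2$ on every edge.
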